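\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand*\RR{\mathbb{R}}
\newcommand*\CC{\mathbb{C}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\TT{\mathbb{T}}
\newcommand*\EE{\mathbb{E}}
\newcommand*\te{\theta}
\newcommand*\va{\varphi}
\newcommand*\ve{\varepsilon}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Superpositions of absolutely convergent Fourier series]
{Convergence and divergence of Fourier series for superpositions in the Wiener algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real function $f$ with absolutely convergent Fourier series is constructed such that the Fourier series of $|f|$ diverges unboundedly at a point. This strengthens Kahane's theorem that the modulus does not operate on the Wiener algebra. The same happens with a suitable $C^1$ function in place of the modulus. In the opposite direction, if $F\in C^\alpha$ with $\alpha>2$, then the Fourier series of $F\circ f$ converges uniformly for every real $f$ in the Wiener algebra. Thus uniform convergence of superpositions is governed by finite smoothness, whereas absolute convergence requires analyticity.
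\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be the Wiener algebra of functions on the circle with absolutely convergent Fourier series, and let $U$ be the space of functions with uniformly convergent Fourier series. We say that $F\colon\RR\to\CC$ \emph{operates from $A$ to} a space $X$ if
\begin{equation}\label{operates}
F\circ f\in X\qquad\text{for every real } f\in A.
\end{equation}

The study of \eqref{operates} goes back to the Wiener--L\'evy theorem, by which real analytic functions operate from $A$ to $A$. Kahane \cite{Kahane} showed in 1956 that $F(u)=|u|$ does not, and Katznelson \cite{Katznelson} then proved that analyticity is necessary. Rudin \cite{Rudin2} found that it remains necessary when $X$ is enlarged to the class of functions with Fourier coefficients in $\ell^p$, $p<2$. An account of this theory is given in \cite{KahaneBook}.

For $X=U$ these theorems give no information, since they concern only the size of the coefficients. The space $U$ itself behaves badly under nonlinear operations and is not even an algebra; see Kahane and Katznelson \cite{KahaneKatznelson}. The inner superpositions $f\circ\phi$ which carry $A$ into $U$ have also been studied, for instance by Lebedev \cite{Lebedev} and Wright \cite{Wright}. For the outer ones two basic questions present themselves. Must the Fourier series of $|f|$ converge if $f\in A$? Does every smooth function operate from $A$ to $U$? We are not aware of an earlier answer to either of them, nor can we point to a place where they were first asked.

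We answer both. By Theorem \ref{thm_modulus}, there is a real $f\in A$ such that the partial sums of the Fourier series of $|f|$ are unbounded at $0$, and some $C^1$ function fails to operate from $A$ to $U$. By Theorem \ref{thm_smooth}, all functions of class $C^\alpha$, $\alpha>2$, do operate. The latter theorem also limits the growth of the partial sums for $|f|$ to $O(\sqrt{\log n\log\log n})$. Our results do not determine the critical H\"older exponent, and the range $1<\alpha\leq2$ is left open.

The counterexample is the harder part. We reduce it to the unboundedness of an integral
\begin{equation}\label{intro_integral}
\int_0^\infty\Phi(P(t))\,\frac{dt}{t},
\end{equation}
where $P$ is a vector of Fourier transforms of probability measures and $\Phi$ is Lipschitz and homogeneous of degree one. A point mass $m$, when spread asymmetrically over a small ball, can add about $m$ to \eqref{intro_integral}, but only at one scale. So the same mass has to be used many times. We cut it into small atoms along a progression and spread them one block at a time. The atoms which wait for their turn have a small Fourier transform at most points, and they do little harm. A linear relation among the four components survives the whole procedure and allows us to repeat it.

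Integrals of the same kind as \eqref{intro_integral} occur in the problem of a two-sided Hardy inequality, which arose from the work of McGehee, Pigno, and Smith \cite{MPS} (see \cite{Klemes,Sababheh}). That problem is not settled here.

For the positive result we write $F\circ f$ as an average of bounded polynomials whose spectra are generated by few frequencies. Random sampling of an absolutely convergent series is Maurey's empirical method \cite{Pisier}. The unbiased formula for the exponential which we use is known in the Monte Carlo literature as the Poisson estimator (see \cite{BPRF}).

Section \ref{S2} collects the classical tools and introduces the function $\Phi$ and two auxiliary families of measures. Smooth superpositions are treated in Section \ref{S3}, and the modulus in Section \ref{S4}. One constant is evaluated in the Appendix.

\subsection*{Notation}
We identify $\TT=\RR/2\pi\ZZ$ with $[-\pi,\pi)$. Integrals over $\TT^s$ and the norms $\Vert\cdot\Vert_p$ refer to the normalized Haar measure, and integrals over intervals to Lebesgue measure. By $S_ng$ we mean the $n$-th symmetric partial sum of the Fourier series of $g$. The spaces $A$ and $U$ are complete in the norms
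\[
\Vert g\Vert_A=\sum_{m\in\ZZ}|\hat g(m)|,\qquad \Vert g\Vert_U=\sup_n\Vert S_ng\Vert_\infty.
\]
Smoothness conditions on $F$ are understood locally. For $z\in\CC^4$ we put $|z|=|z_1|+\ldots+|z_4|$, and for $b\in\CC$ we put $[b]=(b,b,\bar b,\bar b)$. Throughout, $\omega=e^{i\pi/8}$. We write $X\lesssim Y$ if $X\leq CY$, where $C$ is an absolute constant unless stated otherwise.

\section{Preliminaries}\label{S2}

\subsection{Partial sums and approximation}
The following estimates are standard (see \cite{Zygmund}); the first is M.~Riesz's theorem:
\begin{equation}\label{Riesz}
\Vert S_ng\Vert_p\lesssim p\Vert g\Vert_p,\qquad 2\leq p<\infty,
\end{equation}
\begin{equation}\label{Lebesgue}
\Vert S_ng\Vert_\infty\lesssim\Vert g\Vert_\infty\log n,\qquad n\geq2,
\end{equation}
\begin{equation}\label{Dirichlet}
\Big|S_ng(0)-\frac1\pi\int_{-\pi}^{\pi}g(t)\frac{\sin nt}{t}\,dt\Big|\lesssim\Vert g\Vert_\infty.
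\end{equation}
Bernstein's inequality says that $\Vert F'\Vert_\infty\leq d\Vert F\Vert_\infty$ for trigonometric polynomials of degree at most $d$. By Jackson's theorem, a periodic function of class $C^\alpha$ can be approximated uniformly by such polynomials with error $O(d^{-\alpha})$. For Lipschitz functions the error is $O(d^{-1})$.

We record two further well-known facts.

\begin{lm}\label{lm_transfer}
Let $u(t)=\int_\RR e^{itx}\,d\lambda(x)$, where $\lambda$ is a finite complex measure, and suppose that $u$ vanishes outside $[-1,1]$. Then, as a function on $\TT$, it satisfies $\Vert u\Vert_A\lesssim\Vert\lambda\Vert$.
\end{lm}
\begin{proof}
Fix $\chi\in C_c^\infty(-\pi,\pi)$ equal to $1$ on $[-1,1]$. The norm in $A$ of $t\mapsto\chi(t)e^{itx}$ is bounded for $x\in[0,1]$ and does not change when an integer is added to $x$. It remains to integrate against $\lambda$, since $u=\chi u$.
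\end{proof}

\begin{lm}\label{lm_average}
If $G$ is continuous on $[a,b]\times\TT^s$, then, as the real parameter $N$ tends to infinity,
\[
\int_a^bG(t,Nt,N^2t,\ldots,N^st)\,dt\longrightarrow\int_a^b\int_{\TT^s}G(t,\te)\,d\te\,dt.
\]
\end{lm}
\begin{proof}
By uniform approximation it is enough to consider $G(t,\te)=g(t)e^{i\langle k,\te\rangle}$ with $k\in\ZZ^s$. If $k\neq0$, then $|k_1N+\ldots+k_sN^s|\to\infty$, and the Riemann--Lebesgue lemma applies.
\end{proof}

\subsection{The function $\Phi$}
For $z\in\CC^4$ we define
\begin{equation}\label{Phi_def}
\Phi(z)=\int_{\TT^4}\Big|\sum_{j=1}^4\re(z_je^{i\te_j})\Big|\sin(\te_1+\te_2+\te_3+\te_4)\,d\te.
\end{equation}
Directly from the definition,
\begin{equation}\label{Phi_Lip}
|\Phi(z)-\Phi(z')|\leq|z-z'|,\qquad \Phi(cz)=c\,\Phi(z),\quad c\geq0.
\end{equation}
Reflection and translation of $\te$ give
\begin{equation}\label{Phi_inv}
\Phi(\bar z)=-\Phi(z),\qquad \Phi(e^{i\beta_1}z_1,\ldots,e^{i\beta_4}z_4)=\Phi(z)\quad\text{if }\sum_{j=1}^4\beta_j=0.
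\end{equation}
Set $\kappa=\Phi(\omega,\omega,\omega,\omega)$. Then $\kappa\leq4$, and we check in the Appendix that $\kappa>0$.

\begin{lm}\label{lm_Phi}
For $b,q\in\CC$ we have $\Phi([b])=0$ and
\[
\Phi([b]+\omega[q])\geq\kappa|q|-8\min(|b|,|q|).
\]
\end{lm}
\begin{proof}
By \eqref{Phi_Lip} and \eqref{Phi_inv}, $\Phi([b])=|b|\,\Phi(1,1,1,1)=0$ and $\Phi(\omega[q])=\kappa|q|$. Comparing $\Phi([b]+\omega[q])$ with the second of these values, we see that it is at least $\kappa|q|-4|b|$. Comparing it with the first, we see that it is at least $-4|q|\geq\kappa|q|-8|q|$.
\end{proof}

\subsection{Measures on a hyperplane}
Let
\[
H=\{x\in\RR^4\colon x_1+x_2+x_3+x_4=0\},\qquad v=(1,1,-1,-1)\in H.
\]
With a probability measure $\mu$ on $H$ we associate the function
\[
P_\mu(t)=\Big(\int_He^{itx_j}\,d\mu(x)\Big)_{j=1}^4,\qquad t\in\RR.
\]
Note that $P_\mu(-t)=\overline{P_\mu(t)}$. We call $\mu$ \emph{admissible} if it has a finite first moment and $P_\mu$ has compact support. For such measures we put
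\begin{equation}\label{J_def}
J(\mu)=\int_0^\infty\Phi(P_\mu(t))\,\frac{dt}{t}.
\end{equation}
The integral converges absolutely, because $\Phi(P_\mu(0))=0$ and $P_\mu$ is Lipschitz. It does not change when $\mu$ is dilated.

Our first auxiliary measure lives on a line. Take a nonzero even function $\psi\geq0$ in $C_c^\infty(-1/2,1/2)$, and let $w$ be the square of its Fourier transform, normalized so that $\int_\RR w=1$. Then $w$ is an even Schwartz function, $w_0=\min_{[0,1]}w$ is positive, and
\[
\hat w(t)=\int_\RR w(s)e^{its}\,ds
\]
is real and vanishes for $|t|\geq1$. Let $\sigma$ be the image of $w(s)\,ds$ under $s\mapsto sv$. This measure is admissible and
\begin{equation}\label{P_sigma}
P_\sigma(t)=[\hat w(t)].
\end{equation}

The second family consists of small asymmetric perturbations of a radial measure.

\begin{lm}\label{lm_rho}
There are a function $\va\in C_c^\infty(-1/4,1/4)$, with $0\leq\va\leq\va(0)=1$, and probability measures $\rho_a$, $a\in[-1,1]$, on $H$, with uniformly bounded first moments, such that
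\[
\int_He^{itx_j}\,d\rho_a(x)=\va(t)+\frac a8\,\omega\,\va(t-1),\qquad t\geq0,\quad j=1,\ldots,4.
\]
\end{lm}
\begin{proof}
Squaring the Fourier transform of a nonnegative radial bump, we find a radial Schwartz probability density $g$ on the Euclidean space $H$ such that
\[
\gamma(\xi)=\int_He^{i\langle\xi,x\rangle}g(x)\,dx,\qquad\xi\in\RR^4,
\]
is nonnegative and vanishes whenever the orthogonal projection of $\xi$ onto $H$ has Euclidean length at least $1/5$.

Let $e_1,\ldots,e_4$ be the standard basis. The projection of $te_j$ has length $\sqrt3|t|/2$. Hence $\va(t)=\gamma(te_j)$ does not depend on $j$ and has the required properties. For $l\neq j$ the projection of $te_j\pm e_l$ has squared length
\[
t^2+1-\frac{(t\pm1)^2}{4}\geq\frac23,
\]
so $\gamma(te_j\pm e_l)=0$ for all $t$. Define the nonnegative measure
\[
d\rho_a(x)=\Big(1+\frac a4\sum_{l=1}^4\cos\Big(x_l-\frac\pi8\Big)\Big)g(x)\,dx.
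\]
Only the term $l=j$ of the sum contributes to the integral of $e^{itx_j}$, which therefore equals
\[
\va(t)+\frac a8\big(\omega\va(t-1)+\bar\omega\va(t+1)\big).
\]
This is $1$ at $t=0$, and the last term vanishes for $t\geq0$. The bound on the moments holds since the density of $\rho_a$ is at most $2g$.
\end{proof}

From now on $w$ and $\va$ are fixed, and constants depending only on them count as absolute.

\section{Smooth superpositions}\label{S3}

We begin with a bound for the partial sums of a polynomial whose spectrum has few generators. Its proof uses the familiar device, from the theory of Nikol'skii inequalities, of applying Parseval's identity to a high power (cf.\ \cite{NesselWilmes}).

\begin{lm}\label{lm_rank}
Let $N\geq0$ and $m_1,\ldots,m_N\in\ZZ$. If the spectrum of $g$ lies in the set of sums $\sum_{l=1}^N\epsilon_lm_l$ with $\epsilon_l\in\{-1,0,1\}$, then
\[
\Vert g\Vert_U\lesssim(N+1)\log(N+2)\,\Vert g\Vert_\infty.
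\]
\end{lm}
\begin{proof}
Let $h=S_ng$ and let $r\geq1$ be an integer. The polynomial $h^r$ has at most $(2r+1)^N$ nonzero coefficients, so
\[
\Vert h\Vert_\infty^r\leq(2r+1)^{N/2}\Vert h^r\Vert_2=(2r+1)^{N/2}\Vert h\Vert_{2r}^r.
\]
Together with \eqref{Riesz} this gives $\Vert h\Vert_\infty\lesssim r(2r+1)^{N/(2r)}\Vert g\Vert_\infty$. For $r=\lceil(N+1)\log(N+2)\rceil$ the factor $(2r+1)^{N/(2r)}$ is bounded.
\end{proof}

\begin{prop}\label{prop_poly}
Let $f\in A$ be real with $\Vert f\Vert_A\leq1$, and let $F$ be a trigonometric polynomial of degree at most $d$, where $d\geq1$. Then
\[
\Vert F\circ f\Vert_U\lesssim d^2\log(d+1)\,\Vert F\Vert_\infty.
\]
\end{prop}
\begin{proof}
Since $A$ is a Banach algebra, $F\circ f\in A\subset U$. Taking real parts in the Fourier series of $f$, we write
\[
f(t)=\sum_{m\in\ZZ}|\hat f(m)|\cos(mt+\te_m).
\]
Let $Z$ be the random function equal to $\cos(mt+\te_m)$ with probability $|\hat f(m)|$, and to $0$ with the remaining probability. Then $\EE Z(t)=f(t)$. Let $Z_1,Z_2,\ldots$ be independent copies of $Z$, and let $N$ be a Poisson variable with mean $d^2$, independent of them. For $\lambda\in\RR$,
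\[
\EE\prod_{l=1}^N\Big(1+\frac{i\lambda Z_l(t)}{d^2}\Big)=e^{-d^2}\sum_{k=0}^\infty\frac{d^{2k}}{k!}\Big(1+\frac{i\lambda f(t)}{d^2}\Big)^k=e^{i\lambda f(t)}.
\]
Consequently $F(f(t))=\EE G(t)$, where
\[
G(t)=\sum_{\lambda=-d}^d\hat F(\lambda)\prod_{l=1}^N\Big(1+\frac{i\lambda Z_l(t)}{d^2}\Big).
\]
Every realization of $G$ satisfies the hypothesis of Lemma \ref{lm_rank}.

We claim that
\begin{equation}\label{G_bound}
\Vert G\Vert_\infty\leq2e^{2N/d^2}\Vert F\Vert_\infty.
\end{equation}
Fix a realization and a point $t$. Put $Y=d^{-2}\sum_{l=1}^NZ_l(t)$ and consider the entire function
\[
M(\lambda)=\prod_{l=1}^N\Big(1+\frac{i\lambda Z_l(t)}{d^2}\Big)e^{-i\lambda Z_l(t)/d^2}=\sum_{r=0}^\infty a_r\lambda^r.
\]
For $\zeta\in\CC$ we have $|1+\zeta|^2\leq\exp(2\re\zeta+|\zeta|^2)$, that is, $|(1+\zeta)e^{-\zeta}|\leq e^{|\zeta|^2/2}$. Thus $|M(\lambda)|\leq e^{2N/d^2}$ on the circle $|\lambda|=2d$, and Cauchy's estimate gives $|a_r|\leq e^{2N/d^2}(2d)^{-r}$. Since $Y$ is real and
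\[
G(t)=\sum_{\lambda=-d}^d\hat F(\lambda)M(\lambda)e^{i\lambda Y}=\sum_{r=0}^\infty a_r(-i)^rF^{(r)}(Y),
\]
Bernstein's inequality yields \eqref{G_bound}.

By Fubini's theorem, Lemma \ref{lm_rank}, and \eqref{G_bound},
\[
\Vert S_n(F\circ f)\Vert_\infty\leq\EE\Vert S_nG\Vert_\infty\lesssim\Vert F\Vert_\infty\,\EE\big[e^{2N/d^2}(N+1)\log(N+2)\big].
\]
With $x=N/d^2$ we have
\[
(N+1)\log(N+2)\leq(1+x)^2d^2\log(d^2+2)\leq e^{2x}d^2\log(d^2+2).
\]
Finally, $\EE e^{4x}=\exp\big(d^2(e^{4/d^2}-1)\big)\leq\exp(e^4-1)$, and the proposition follows.
\end{proof}

\begin{thm}\label{thm_smooth}
Let $f\in A$ be real. If $F\in C^\alpha(\RR)$ for some $\alpha>2$, then the Fourier series of $F\circ f$ converges uniformly. If $F$ is merely Lipschitz, then
\[
\Vert S_n(F\circ f)\Vert_\infty=O\big(\sqrt{\log n\,\log\log n}\big),\qquad n\to\infty.
\]
\end{thm}
\begin{proof}
In this proof the constants may depend on $F$ and $f$. After a dilation of $F$ we may assume that $\Vert f\Vert_A\leq1$. Only the values of $F$ on $[-1,1]$ matter, so we may also take $F$ to be $2\pi$-periodic. Put $\alpha=1$ in the Lipschitz case. Jackson's theorem provides polynomials $F_k$ of degree at most $2^k$ with $\Vert F-F_k\Vert_\infty\lesssim2^{-\alpha k}$. By Proposition \ref{prop_poly},
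\begin{equation}\label{pieces}
\Vert(F_k-F_{k-1})\circ f\Vert_U\lesssim k\,2^{(2-\alpha)k},\qquad k\geq1.
\end{equation}
If $\alpha>2$, then $\{F_k\circ f\}$ is a Cauchy sequence in $U$, and its limit is $F\circ f$.

In the Lipschitz case \eqref{pieces} and \eqref{Lebesgue} give
\[
\Vert S_n(F\circ f)\Vert_\infty\lesssim k\,2^k+2^{-k}\log n,\qquad k\geq1,\quad n\geq2.
\]
For large $n$ it remains to take the least $k$ with $4^k\geq\log n/\log\log n$.
\end{proof}

\section{The modulus}\label{S4}

We first show that the functional \eqref{J_def} is unbounded. The next lemma is the basic step. The point of it is that the gain $c_0$ does not depend on $T$.

\begin{lm}\label{lm_step}
There is $c_0>0$ with the following property. For all $T\geq1$ and $\ve>0$ there exists an admissible measure $\nu$ such that
\[
\int_0^T|P_\nu(t)-P_\sigma(t)|\,\frac{dt}{t}<\ve,\qquad\int_T^\infty\Phi(P_\nu(t))\,\frac{dt}{t}\geq c_0.
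\]
\end{lm}
\begin{proof}
Let $R\geq2$ be a power of two, which will be chosen below as an absolute constant. Let
\[
Q(\te)=\sum_{l=0}^{R-1}\epsilon_le^{il\te},\qquad\epsilon_l=\pm1,
\]
be the Rudin--Shapiro polynomial (see \cite{Rudin1}). It satisfies $\Vert Q\Vert_\infty\leq\sqrt{2R}$, and hence
\begin{equation}\label{RS}
\Vert Q\Vert_1\geq\Vert Q\Vert_2^2/\Vert Q\Vert_\infty\geq\sqrt{R/2}.
\end{equation}

We start by cutting $\sigma$ into atoms. Take an integer $K\geq1$ so large that $h=1/(KR)$ satisfies $2\pi/h>T+1$, and put $c_m=hw(mh)$, $m\in\ZZ$. By the Poisson summation formula,
\begin{equation}\label{Poisson}
\sum_{m\in\ZZ}c_me^{imht}=\sum_{l\in\ZZ}\hat w\Big(t+\frac{2\pi l}{h}\Big)=\hat w(t),\qquad|t|\leq T.
\end{equation}
In particular $\sum_mc_m=1$. Split $\ZZ$ into the sets
\[
I_k=\{kR,\ldots,kR+R-1\},\quad0\leq k<K,\qquad I_K=\ZZ\setminus\{0,\ldots,KR-1\}.
\]
For $m=kR+l\in I_k$ with $k<K$, put $a_m=\epsilon_lw_0/w(mh)$. Since $mh\in[0,1)$, we have $|a_m|\leq1$. For $m\in I_K$ put $a_m=0$.

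Next we spread the atoms of each $I_k$ at a scale of its own. Let $\Lambda>2T$ be large and $\Lambda_k=4^k\Lambda$. For $m\in I_k$ let $\nu_m$ be the image of $\rho_{a_m}$ under the map $x\mapsto mhv+x/\Lambda_k$, and define
\[
\nu=\sum_{m\in\ZZ}c_m\nu_m.
\]
This is a probability measure on $H$ with a finite first moment. Lemma \ref{lm_rho} shows that
\begin{equation}\label{P_nu}
P_\nu(t)=[b(t)]+\omega[q(t)],\qquad t\geq0,
\end{equation}
where
\begin{align*}
b(t)&=\sum_{k=0}^K\va\Big(\frac{t}{\Lambda_k}\Big)\sum_{m\in I_k}c_me^{imht},\\
q(t)&=\frac{hw_0}{8}\,Q(ht)\sum_{k=0}^{K-1}\va\Big(\frac{t}{\Lambda_k}-1\Big)e^{ikRht}.
\end{align*}
Hence $\nu$ is admissible. The function $q$ vanishes outside the disjoint intervals
\[
W_k=[3\Lambda_k/4,\,5\Lambda_k/4]\subset(T,\infty),\qquad0\leq k<K.
\]

On $[0,T]$ we have $q=0$, and \eqref{Poisson} gives
\[
|b(t)-\hat w(t)|\leq\max_k|1-\va(t/\Lambda_k)|\lesssim t/\Lambda.
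\]
In view of \eqref{P_sigma}, the first assertion holds for all sufficiently large $\Lambda$.

We turn to the second assertion. By \eqref{P_nu} and Lemma \ref{lm_Phi}, $\Phi(P_\nu(t))=0$ for $t\geq0$ outside the intervals $W_k$. To estimate $b$, fix $t\geq0$ and write $b(t)=\sum_m\beta_mc_me^{imht}$, where $\beta_m=\va(t/\Lambda_k)$ for $m\in I_k$. The numbers $t/\Lambda_k$ are monotone in $k$, so the variation of the sequence $\{\beta_m\}$ is at most twice the total variation of $\va$. The supremum and the variation of $\{c_m\}$ are $O(h)$. Summation by parts yields
\[
|1-e^{iht}|\,|b(t)|\leq\sum_{m\in\ZZ}|\beta_mc_m-\beta_{m-1}c_{m-1}|\lesssim h.
\]
Moreover $|q(t)|\lesssim hR$. Thus Lemma \ref{lm_Phi} gives, for $t\in W_k$,
\[
\Phi(P_\nu(t))\geq h\Big(\frac{\kappa w_0}{8}\,\va\Big(\frac{t}{\Lambda_k}-1\Big)|Q(ht)|-C\min\big(R,|1-e^{iht}|^{-1}\big)\Big),
\]
with an absolute constant $C$.

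Substitute $t=\Lambda_k\tau$ and let $\Lambda\to\infty$, keeping $R$ and $K$ fixed. We apply Lemma \ref{lm_average} with $s=1$ and $N=h\Lambda_k$. Using \eqref{RS} and the bound
\[
\int_\TT\min\big(R,|1-e^{i\te}|^{-1}\big)\,d\te\lesssim\log R,
\]
we obtain
\[
\liminf_{\Lambda\to\infty}\int_{W_k}\Phi(P_\nu(t))\,\frac{dt}{t}\geq h\big(c'\sqrt R-C'\log R\big),\qquad0\leq k<K,
\]
where $c',C'>0$ are absolute. Choose $R$ so that $c'\sqrt R-C'\log R\geq2$. For large $\Lambda$ each of these $K$ integrals is at least $h$, and their sum is at least $Kh=1/R$. The lemma holds with $c_0=1/R$.
\end{proof}

\begin{prop}\label{prop_J}
The functional $J$ is not bounded from above on the set of admissible measures.
\end{prop}
\begin{proof}
The set is nonempty, as it contains $\sigma$. It therefore suffices to find, for a given admissible $\mu$, an admissible $\mu'$ with
\begin{equation}\label{gain}
J(\mu')\geq J(\mu)+c_0/2.
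\end{equation}

First we replace $\mu$ by a finite mixture of translates of $\sigma$. Let $X$ be a random vector with law $\mu$. Since $P_\mu$ has compact support, we can fix $L$ so large that
\[
\int_0^\infty|1-\hat w(t/L)|\,|P_\mu(t)|\,\frac{dt}{t}<\frac{c_0}{8}.
\]
Choose a random vector $X'$ taking finitely many values in $H$, with $\EE|X-X'|<c_0/(8L)$, and denote its law by $\lambda$. Then $|P_\mu(t)-P_\lambda(t)|\leq c_0t/(8L)$ for $t\geq0$. The function $\hat w(t/L)$ is bounded by $1$ and vanishes for $t\geq L$, so
\[
\int_0^\infty|P_\mu(t)-\hat w(t/L)P_\lambda(t)|\,\frac{dt}{t}<\frac{c_0}{4}.
\]
If $Y$ has law $\sigma$ and is independent of $X'$, then $\hat w(t/L)P_\lambda(t)$ is the function associated with the law of $X'+Y/L$. Let $\mu_0$ be the law of $LX'+Y$. By \eqref{Phi_Lip} and the dilation invariance of $J$,
\begin{equation}\label{mu0}
J(\mu_0)\geq J(\mu)-\frac{c_0}{4},\qquad\mu_0=\sum_{r=1}^Mp_r\,\delta_{x^r}*\sigma,
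\end{equation}
where $x^r\in H$, $p_r>0$, and $\sum_rp_r=1$.

Now we apply Lemma \ref{lm_step} to the translates one after another. Put $T_1=1$. Given $T_r$, let $\nu^r$ be the measure provided by the lemma for $T=T_r$ and $\ve=c_0/4$, and choose $T_{r+1}>T_r$ so that $P_{\nu^r}$ vanishes on $[T_{r+1},\infty)$. The measure
\[
\mu'=\sum_{r=1}^Mp_r\,\delta_{x^r}*\nu^r
\]
is admissible. If $D_r(t)$ is the diagonal matrix with entries $e^{itx^r_j}$, then $P_{\mu'}=\sum_rp_rD_rP_{\nu^r}$. We compare this function with
\[
\tilde P=\sum_{r=1}^Mp_rD_r\big(\mathbf 1_{(0,T_r)}P_\sigma+\mathbf 1_{[T_r,\infty)}P_{\nu^r}\big).
\]
The first assertion of Lemma \ref{lm_step} gives
\begin{equation}\label{compare}
\int_0^\infty|P_{\mu'}(t)-\tilde P(t)|\,\frac{dt}{t}<\frac{c_0}{4}.
\end{equation}

On $(0,1)$ we have $\tilde P=P_{\mu_0}$, and both $P_\sigma$ and $P_{\mu_0}$ vanish on $[1,\infty)$. On $[T_r,T_{r+1})$ only the $r$-th term of $\tilde P$ can be nonzero, and beyond $T_{M+1}$ none can. Since $x^r\in H$, it follows from \eqref{Phi_Lip} and \eqref{Phi_inv} that $\Phi(\tilde P)=p_r\Phi(P_{\nu^r})$ on $[T_r,T_{r+1})$. Therefore
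\[
\int_0^\infty\Phi(\tilde P(t))\,\frac{dt}{t}=J(\mu_0)+\sum_{r=1}^Mp_r\int_{T_r}^\infty\Phi(P_{\nu^r}(t))\,\frac{dt}{t}\geq J(\mu_0)+c_0.
\]
Combining this with \eqref{compare}, \eqref{Phi_Lip}, and \eqref{mu0}, we get \eqref{gain}.
\end{proof}

The next lemma turns large values of $J$ into large Dirichlet integrals.

\begin{lm}\label{lm_hump}
Let $M>0$, $\delta\in(0,1)$, and $n_0\geq1$. There exist an integer $n\geq n_0$, a number $\delta'\in(0,\delta)$, and a real function $f\in A$ vanishing outside the set $\{\delta'\leq|t|\leq\delta\}$, such that
\[
\Vert f\Vert_A\lesssim1,\qquad\int_{-\pi}^\pi|f(t)|\,\frac{\sin nt}{t}\,dt\geq M.
\]
\end{lm}
\begin{proof}
By Proposition \ref{prop_J} there is an admissible $\mu$ with $J(\mu)>M$. After a dilation, $P_\mu$ vanishes for $|t|\geq\delta$. Let
\[
V(t)=2(1-|t|/2)_+-(1-|t|)_+.
\]
Then $0\leq V\leq1$, $V=1$ on $[-1,1]$, and $V=0$ outside $[-2,2]$. Moreover, $V$ is the Fourier transform of a measure of total variation at most $3$. Put
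\[
u(t)=\big(1-V(t/\delta')\big)P_\mu(t).
\]
By the homogeneity of $\Phi$ and dominated convergence, we can fix $\delta'\in(0,\delta)$ with
\[
\int_0^\infty\Phi(u(t))\,\frac{dt}{t}>M.
\]
The components of $u$ satisfy $\Vert u_j\Vert_A\lesssim1$, by Lemma \ref{lm_transfer}.

For a positive integer $N$ define
\[
f(t)=\sum_{j=1}^4\re\big(u_j(t)e^{iN^jt}\big),\qquad n=N+N^2+N^3+N^4.
\]
The function $f$ has the required support, and $\Vert f\Vert_A\lesssim1$ uniformly in $N$. We apply Lemma \ref{lm_average} with $s=4$ on $[\delta',\delta]$ and on $[-\delta,-\delta']$. By \eqref{Phi_def},
\[
\lim_{N\to\infty}\int_{-\pi}^\pi|f(t)|\,\frac{\sin nt}{t}\,dt=\int_\RR\Phi(u(t))\,\frac{dt}{t}=2\int_0^\infty\Phi(u(t))\,\frac{dt}{t}>2M.
\]
The second equality follows from $u(-t)=\overline{u(t)}$ and \eqref{Phi_inv}. Any sufficiently large $N$ will do.
\end{proof}

\begin{thm}\label{thm_modulus}
There exists a real function $f\in A$ such that
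\[
\limsup_{n\to\infty}S_n(|f|)(0)=\infty.
\]
For the same $f$ there is $F\in C^1(\RR)$ such that the sequence $\{S_n(F\circ f)(0)\}$ is unbounded. In particular, neither the modulus nor $F$ operates from $A$ to $U$.
\end{thm}
\begin{proof}
We use a gliding hump argument. Let $\delta_1=1/2$. Suppose that $\delta_l$ and the functions $f_1,\ldots,f_{l-1}$, each vanishing near $0$, have been chosen. By the Riemann--Lebesgue lemma,
\begin{equation}\label{earlier}
\Big|\int_{-\pi}^\pi\sum_{r<l}2^{-r}|f_r(t)|\,\frac{\sin nt}{t}\,dt\Big|\leq1
\end{equation}
for all sufficiently large $n$. Apply Lemma \ref{lm_hump} with $M=4^l$ and $\delta=\delta_l$. We obtain $f_l$, $\delta_l'$, and an integer $n_l\geq l$ for which \eqref{earlier} holds. Then take $0<\delta_{l+1}<\min(\delta_l',1/n_l)$.

The function $f=\sum_{l\geq1}2^{-l}f_l$ is real and satisfies $\Vert f\Vert_A\lesssim1$. The supports of the $f_l$ are disjoint, so $|f|=\sum_{l\geq1}2^{-l}|f_l|$. Consider the integral of $|f(t)|\sin(n_lt)/t$ over $(-\pi,\pi)$. The $l$-th term contributes at least $2^l$, and the earlier ones are controlled by \eqref{earlier}. The later ones are supported in $[-\delta_{l+1},\delta_{l+1}]$, and their contribution is at most $2\delta_{l+1}n_l\Vert f\Vert_\infty\lesssim1$ in absolute value. By \eqref{Dirichlet},
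\[
S_{n_l}(|f|)(0)\geq\frac{2^l}{\pi}-C,
\]
which proves the first assertion.

Let $a=\Vert f\Vert_\infty$ and consider the bounded linear functionals $F\mapsto S_n(F\circ f)(0)$ on $C^1[-a,a]$. The functions $\sqrt{u^2+\ve}$, $0<\ve<1$, form a bounded subset of this space and tend uniformly to $|u|$ as $\ve\to0$. Hence the norm of the $n$-th functional is at least a fixed positive multiple of $|S_n(|f|)(0)|$. These norms are unbounded, and the Banach--Steinhaus theorem provides the required $F$, which we extend to a $C^1$ function on $\RR$.
\end{proof}

\begin{rem*}
The divergence in Theorem \ref{thm_modulus} has to occur at a boundary point of the zero set of $f$. Near any other point $|f|$ coincides with $f$ or with $-f$, and the Fourier series of $|f|$ converges there by the localization principle.
\end{rem*}

\appendix
\section{Positivity of the constant $\kappa$}

Write $u(\te)=\sum_{j=1}^4\cos\te_j$ and $\Sigma(\te)=\sum_{j=1}^4\te_j$. Shifting each $\te_j$ by $\pi/8$ in \eqref{Phi_def}, we get
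\[
\kappa=\int_{\TT^4}|u(\te)|\sin\Big(\Sigma(\te)-\frac\pi2\Big)\,d\te=-\int_{\TT^4}|u(\te)|\cos\Sigma(\te)\,d\te.
\]
The Bessel function $J_1$ is real and odd, and satisfies $\int_\TT e^{is\cos\te}e^{i\te}\,d\te=iJ_1(s)$. Taking the fourth power of this identity at $s$ and at $-s$, we find that
\[
\int_{\TT^4}\cos(su(\te))\cos\Sigma(\te)\,d\te=J_1(s)^4.
\]
We insert the formula
\[
|u|=\frac2\pi\int_0^\infty\frac{1-\cos su}{s^2}\,ds
\]
into the expression for $\kappa$. Fubini's theorem applies, because the integrand here is nonnegative and $u(\te)$ is bounded. Since $\cos\Sigma$ has mean zero,
\[
\kappa=\frac2\pi\int_0^\infty\frac{J_1(s)^4}{s^2}\,ds>0.
\]

\end{document}
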